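\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Adaptive Detection of Instabilities Below the Sensor Resolution:
A Convergence Study.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a feedback protocol that brings an experiment to a period doubling or turning point bifurcation, and prove that its accuracy is not limited by the resolution of the measurements. The system is a smooth map that is known only approximately. One variable is measured, with errors that are bounded but otherwise arbitrary, and the bifurcation parameter is the only actuator. A saddle next to the bifurcation serves as a null detector, which calibrates itself by replaying recorded control actions. If the sensor error is below a fixed threshold, the system is placed within $\eps$ of criticality in $(\ln 1/\eps)^{1+o(1)}$ iterations. For a $C^s$ map with dynamical disturbances of size $w$, this holds down to $\eps=w^{1-1/s}$, up to logarithmic factors. No protocol can improve either exponent. By comparison, methods that rely on noisy one-step evaluations of the map need a power of $1/\eps$ evaluations under regular random errors, and cannot converge under arbitrary bounded errors.

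\medskip
\noindent{\bf PACS numbers:} 05.45.-a, 05.45.Gg

\noindent{\bf Keywords:} Bifurcation Detection, Adaptive Control, Limited Resolution.
\end{abstract}

\section{Introduction}

The parameter value at which an operating regime loses stability is among the most useful numbers that a nonlinear experiment can provide. When equations are available, Newton's method applied to the steady state and criticality conditions gives it to machine precision. In the laboratory it is much harder to obtain. Criticality is a condition on a {\it derivative} of the dynamics, derivatives are probed with small perturbations, and a sensor of finite resolution does not see small perturbations. Waiting for them to grow helps little, because their growth rate vanishes at the point we are looking for.

Anderson {\it et al.} \cite{anderson} proposed to fit a local polynomial model on-line, to solve the criticality conditions for this model, and to steer the system to the solution. Rico-Mart\'{\i}nez {\it et al.} \cite{rico} carried this out for a period doubling of an electronic R\"ossler circuit. They found the critical parameter with a standard deviation of about $0.008$, regarded the measurement resolution as the ultimate limit on accuracy, and left the analysis of convergence open. Since then, control-based continuation \cite{sieber} has been combined with the estimation of Floquet multipliers \cite{barton} and with Gaussian process regression \cite{renson}. Bayesian optimization has been used to search for bifurcations from noisy evaluations of a vector field or time-stepper \cite{psarellis}. Convergence proofs exist for laws that tune low-order models of known form to a bifurcation \cite{moreau}. To our knowledge, there is no error bound for a general nonlinear system observed through an imperfect sensor.

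Here we obtain such a bound, and the sensor error does not appear in it. The protocol reaches accuracy $\eps$, in phase$\times$parameter space, after
\[
N\le L\exp\bigl(C\sqrt{\ln L}\bigr),\qquad L=\ln(1/\eps),
\]
iterations. The sensor has to meet a fixed tolerance that does not depend on $\eps$, and it may be biased or quantized. What limits the accuracy is the disturbance acting on the dynamics. We prove lower bounds that match the exponents of both the time and the attainable accuracy. We also show that, for $C^s$ maps, any method based on noisy one-step evaluations, the type of data used in \cite{psarellis}, needs at least of the order of $\eps^{-2s/(s-1)}$ of them.

A second motivation comes from analog-to-digital conversion. Delchamps \cite{delchamps} showed that feedback can extract arbitrarily precise state information from quantized measurements of a known linear system. The $\beta$-encoder \cite{ddgv} uses an expanding linear map to reach exponential accuracy with an imprecise comparator, and its gain can be recovered from the recorded bits \cite{dy,ward}. These are the closest precedents for our use of an instability as a measuring device. They decode the record by summing a power series, which requires linearity. Our ``amplifier'' is an unknown nonlinear map with hidden variables, and the main new step is a recursive decoding that is carried out by the experiment itself. We also borrow parameter kicks onto a stable manifold from \cite{ogy}, the location of stable manifolds by escape tests from \cite{nusse}, and the elimination of fast modes by a waiting period from implicit equation-free analysis \cite{marschler}.

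We begin by specifying the experiment and the modules of the protocol. We then prove the upper and lower bounds, and close with a discussion of their scope. All results are analytical.

\section{The Model Experiment}

We consider a map, typically a Poincar\'e map, with state $x\in\mathbb R^n$, a scalar parameter $p$ that can be changed at every iteration, and a scalar reading $y$:
\begin{equation}
x_{k+1}=F(x_k,p_k)+d_k,\qquad y_k=g(x_k)+\nu_k,\qquad |d_k|\le w,\quad |\nu_k|\le\delta .
\end{equation}
Nothing else is assumed about $d_k$ and $\nu_k$. Actuator errors are part of $d_k$. Quantization, noise and miscalibration of the sensor are part of $\nu_k$. The function $g$ is $C^1$ with bounded derivative.

As in \cite{rico}, the search is local. We suppose that a {\it nominal} model $\bar F$ of class $C^s$, with $s\ge3$ an integer, is available. It has a fixed point $\bar q$ at $p=\bar p$ with the following properties.

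\begin{itemize}
\item[(H1)] $\bar A=D_x\bar F(\bar q,\bar p)$ is invertible and has a simple eigenvalue $\lambda_c=-1$ (period doubling) or $\lambda_c=1$ (turning point). Its other eigenvalues have modulus less than some $\rho_0<1$.
\item[(H2)] The critical mode can be excited and seen: $\psi\bar F_p\ne0$ and $Dg\,\varphi\neq0$ at this point. Here $\psi,\varphi$ are the left and right critical eigenvectors, with $\psi\varphi=1$.
\end{itemize}

Under these conditions the equations $\bar F(q,p)=q$, $\psi(q-\bar q)=\sigma$ have a nonsingular Jacobian. Indeed, if $\psi x=0$ and $(\bar A-I)x+\bar F_p\pi=0$, multiplication by $\psi$ gives $\pi=0$, and then $x=0$. They therefore define a branch of fixed points $(q(\sigma),p(\sigma))$, with leading multiplier $\lambda(\sigma)$.

\begin{itemize}
\item[(H3)] $\lambda'(0)\ne0$.
\end{itemize}

This is the usual transversality condition for a period doubling, and the usual nondegeneracy condition for a turning point. The period doubling may be subcritical or supercritical.

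Only local behavior matters, so we take all maps to be globally defined with finite $C^s$ norm, and fix $M>\|\bar F\|_{C^s}$. The true system is an {\it unknown} member of
\[
{\cal S}=\{F:\ \|F\|_{C^s}\le M,\ \|F-\bar F\|_{C^2}\le\mu\},
\]
and $|x_0-\bar q|\le\mu$. The tolerance $\mu$ is small but fixed. Each $F\in\cal S$ has a branch defined by the same equations, and from now on $q(\sigma),p(\sigma),\lambda(\sigma)$ refer to $F$. Bars mark nominal quantities. Since $\lambda$ is $C^1$-close to $\bar\lambda$, there is a unique small $\sigma^*$ with $\lambda(\sigma^*)=\lambda_c$, and $|\lambda'(\sigma^*)|$ is bounded below. The point sought is $(q^*,p^*)=(q(\sigma^*),p(\sigma^*))$.

A {\it protocol} is a deterministic rule that chooses $p_k$, and a stopping time $N$, from the readings obtained so far. It {\it attains accuracy} $\eps$ if
\[
|x_N-q^*|+|p_N-p^*|\le\eps
\]
for every $F\in\cal S$ and all admissible initial states and errors. Thus the physical state must be brought to criticality, and not only the parameter.

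The letters $C$ and $c$ denote positive constants whose values may change from line to line. They do not depend on $F\in\cal S$, on the errors or on the accuracy requested.

\section{The Null Detection Protocol}

The protocol has four modules. The first prepares states reproducibly. The second measures a prepared state by finding the kick that balances it on a saddle. The third combines such measurements into a test function, and the fourth solves for the zero of this function. The design constants introduced below are chosen in the order $\sigma_\pm$, $\kappa$, $R$, $k_0$, $r_0$, and the tolerances $\mu$ and $\delta_0$ come last.

\subsection*{(1) Preparation of states}

Fix $\rho\in(\rho_0,1)$. We use the strong stable manifold theorem with parameters \cite{hps,shub} in the following form. For $F\in\cal S$ and small $|\sigma|$, a hypersurface $W(\sigma)$ of uniform size passes through $q(\sigma)$, tangent to the noncritical eigenspace. Orbits of $F(\cdot,p(\sigma))$ starting on it satisfy
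\begin{equation}\label{ss}
|x_k-q(\sigma)|\le C\rho^k|x_0-q(\sigma)| .
\end{equation}
It is a graph with uniformly bounded $C^s$ norm, is Lipschitz in $\sigma$, and depends continuously, in the $C^1$ topology, on $\sigma$ and $F$.

By (H2) and the implicit function theorem, for $x$ near $\bar q$ there is a unique ``kick'' $V(x,\sigma)$ near $\bar p$ such that
\[
F\bigl(x,V(x,\sigma)\bigr)\in W(\sigma).
\]
The function $V$ is uniformly $C^s$ in $x$ and Lipschitz in $\sigma$. At the nominal critical point $D_xV\varphi=-\lambda_c/(\psi\bar F_p)$, so $|D_xV\varphi|\ge c$ nearby.

Using (H3), choose small $\sigma_-$ and $\sigma_+$ such that the nominal fixed point $\bar q_-$ at $p_-=\bar p(\sigma_-)$ is stable, while $\bar q_+$ at $p_+=\bar p(\sigma_+)$ has a multiplier $\lambda_+$ with $1<\Lambda=|\lambda_+|\le1.1$. The true system has nearby fixed points $q_\pm$ at the same parameter values. We write $V_+(x)$ for the kick onto the stable manifold of the true saddle $q_+$.

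A {\it reset} from a point near $\bar q_+$ consists of the nominal kick $\bar V(\bar q_+,\sigma_-)$ followed by $k$ iterations at $p_-$. The very first reset uses $\bar V(\bar q,\sigma_-)$ instead. The kick lands in the basin of $q_-$, and after a fixed number of iterations the state is in a ball on which the map contracts. Hence a reset of length $C\ell$ ends within $e^{-2\ell}+Cw$ of $q_-$. No readings are used, so the preparation is far more reproducible than the sensor could verify.

\subsection*{(2) The null detector}

Let $\xi\in\mathbb R$ and $\zeta\in\mathbb R^{n-1}$ be the unstable and stable components of $(x-\bar q_+)/R$. Let $u$ be a suitable multiple of $(p-p_+)/R$. The undisturbed dynamics become
\begin{equation}\label{amp}
\xi_{k+1}=\lambda_+(\xi_k-u_k)+f_1,\qquad
\zeta_{k+1}=S\zeta_k+Bu_k+f_2,
\end{equation}
where $f_1,f_2$ are unknown functions of $(\xi_k,\zeta_k,u_k)$. We choose the norm on $\zeta$ so that $\|S\|\le\rho_0$ and $|B|\le1-\rho_0$, and use the norm $\max(|\xi|,|\zeta|)$ for states. Its unit ball is the box $Q$. Inputs will satisfy
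\[
|u_k|\le a=(1-1/\Lambda)/5<1/50 .
\]
After a shift and rescaling, the reading is $\xi+E\zeta$ plus an error. The coefficients $\lambda_+,S,B,E$ are nominal and do not depend on $R$.

Fix $\theta<1$ larger than $1/2$, $\rho_0$ and $1/\Lambda$. Then fix $\kappa>0$ with
\begin{gather*}
\kappa\le a^2,\qquad 4\kappa\le1-\rho_0,\qquad \rho_0+2\kappa\le\theta,\\
1+\kappa\le\theta\Lambda,\qquad \kappa+2\|E\|\kappa/(1-\rho_0)\le a/10 .
\end{gather*}
Take $R$ small, and then $\mu$ and $\delta_0$ small. On $Q$ the remainders $f_i$ and their first two state derivatives are then at most $\kappa$, and so is the reading error when $\delta\le\delta_0$. Also, the reset works from every point of $Q$.

We estimate $\xi$ with the observer
\[
\hat\zeta_0=0,\qquad \hat\zeta_{k+1}=S\hat\zeta_k+Bu_k,\qquad \hat\xi_k=y_k-E\hat\zeta_k .
\]
Suppose that $|\zeta_0|\le2\kappa$ and that the scaled disturbances are at most $\kappa$. While the state is in $Q$ we have $|\zeta_{k+1}|\le1$ and $|\zeta_k-\hat\zeta_k|\le2\kappa/(1-\rho_0)$, and therefore
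\begin{equation}\label{obs}
|\hat\xi_k-\xi_k|\le a/10 .
\end{equation}
This is the only property of the sensor that we shall use.

A {\it feed} is a curve $\gamma(v)$, $|v|\le2$, of initial states for (\ref{amp}) that is within $\kappa$ of $v\mapsto(v,0)$ in $C^1$ and has $|\gamma''|\le C$. We produce feeds by applying a variable kick to a state $x$, followed by $k_0$ iterations at $p_+$. For the nominal model, with $x=\bar q_-$ or $x=\bar q$, the kicked states form a curve transverse to the stable manifold of $\bar q_+$. The inclination lemma \cite{palis} states that forward images of such a curve contain arcs converging in $C^1$ to the local unstable manifold. For small $R$ that manifold is $C^1$-close to the $\xi$ axis. So for large $k_0$ we obtain a feed by labelling each kick with the coordinate $v=\xi$ of its nominal image. With the same labels, the curve is still a feed for every $F\in\cal S$ and every nearby $x$. The feed from $q_-$ is the {\it calibration feed} $\gamma_c$.

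A {\it word} is a sequence $U=(u_0,u_1,\ldots)$ with $|u_k|\le a$. An orbit of (\ref{amp}) is {\it trapped} if it stays in $Q$ forever. Lemma~\ref{geom} will show that exactly one point of a feed is trapped under a given word. We call its label the {\it null} $Z(\gamma,U)$. For large $k_0$ the orbit following the kick $V_+(x)$ is trapped under the zero word. Thus
\begin{equation}\label{link}
Z(\hbox{feed from }x,\ \hbox{zero word})\ \hbox{ is the label of the kick } V_+(x).
\end{equation}

A {\it trial at level} $\ell$ consists of a reset, the preparation of $\gamma(v)$, and a run of (\ref{amp}) in which the initial state and each step are in error by at most $c_1e^{-\ell}$. A {\it null measurement at level} $\ell$ is to return $Z=Z(\gamma,U)$ within $e^{-\ell}$. It uses two operations, whose constants $c_1,C_0,K,b_0$ are fixed in Section~4.

\medskip\noindent{\it Escape test.} Prepare $\gamma(v)$ and play $U$ until the first time $J$ with $|\hat\xi_J|>1/2$. Report the sign of $\lambda_+^J\hat\xi_J$ as that of $v-Z$. If there is no escape by time $C_0\ell$, report either sign.

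\medskip
Bisection with this test yields one bit per trial and would take of the order of $\ell^2$ iterations. The second operation yields many bits per trial. For any triple of numbers write
\[
{\cal R}(v)=\frac{v_0-v_1}{v_2-v_1},\qquad\hbox{so that}\qquad v_0=v_1+{\cal R}(v)(v_2-v_1).
\]

\noindent{\it Refinement by $b$.} We are given $\hat v$ with $|\hat v-Z|\le e^{-t}$. Let $k_1,k_2$ be the least integers with
\begin{equation}\label{k12}
\theta^{k_1}\le e^{-2b},\qquad \theta^{k_2}\le e^{-2b}\,1.2^{-k_1},
\end{equation}
and put $v_i=\hat v+2ie^{-t}$ for $i=1,2,3$.
\begin{enumerate}
\item Run an escape test from $v_3$. With $J$ its escape time, put $j=J-k_1$ and $j_0=j-k_2$.
\item For $i=1,2$, start from $v_i$ and play $u_0,\ldots,u_{j-1}$. Then apply the feedback $u_k=\hat\xi_k$ up to time $\lceil2C_0\ell\rceil$. Record all the inputs as a word $U^i$. Put $U^0=U$.
\item For $i=0,1,2$, delete the first $j_0$ letters of $U^i$. Measure the null $\tilde v_i$ of the remaining word on the calibration feed, at the lower level $Kb$.
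\item Return $v_1+\hat{\cal R}(v_2-v_1)$, where $\hat{\cal R}$ is the measured value of ${\cal R}(\tilde v)$.
\end{enumerate}
In effect, three points that are extremely close on $\gamma$ are amplified, stored as control sequences, and reproduced at a much larger separation on $\gamma_c$. Their ratio $\cal R$ is almost unchanged, whatever the nonlinearities are.

A null measurement at level $\ell\ge Kb_0$ now proceeds as follows. Put $\ell_1=\ell e^{-\sqrt{\ln\ell}}$. If $\ell_1<Kb_0$, use bisection on $[-1/3,1/3]$. Otherwise bisect until $t=Kb_0$, and then refine repeatedly with
\[
b=\min(t,\ell_1)/K,
\]
replacing $t$ by $t+b$ each time, until $t=\ell$. Before the last refinement, lower $t$ to $\ell-b$. The choice of $\ell_1$ balances the recursion as in Toom--Cook multiplication \cite{knuth}.

\subsection*{(3) The test function}

After a reset we apply a kick $\alpha$ and then wait at a parameter value $p$. With $z=(\alpha,p)$, the undisturbed states are
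\[
X_0(z)=F(q_-,\alpha),\qquad X_{k+1}(z)=F(X_k(z),p).
\]
By (\ref{link}), the second module measures $H_k(z)=V_+(X_k(z))$ whenever $X_k(z)$ is near $\bar q$. For a waiting time $m$ we define
\begin{equation}\label{test}
G(z)=\Bigl(H_{m+1}-H_m,\ \ \partial_\alpha\bigl(H_{m+1}-\lambda_cH_m\bigr)\Bigr).
\end{equation}
The first component is the steady state condition and the second is the criticality condition. The settings $z(\sigma)=(V(q_-,\sigma),p(\sigma))$ lead the system to $q(\sigma)$, so the target is $z^*=z(\sigma^*)$.

\subsection*{(4) The parameter update}

A {\it stage of radius} $r$ starts from an estimate with $|z-z^*|\le r$ and uses
\begin{equation}\label{stage}
m=\lceil2\ln r/\ln\rho\rceil,\qquad h=r^{2/(s-1)},\qquad e^{-\ell}=h^s .
\end{equation}
We measure $G$ at $z$, $z+(r,0)$ and $z+(0,r)$. Each derivative $\partial_\alpha$ is obtained from the interpolating polynomial on $s$ points of spacing $h$, so the stage takes $6s$ null measurements at level $\ell$. From the measured values $\hat G$ we form the forward difference Jacobian $\hat{\bf J}$, and we replace $z$ by $z-\hat{\bf J}^{-1}\hat G(z)$.

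The first stage has a fixed small radius $r_0$ and starts from the nominal value of $z^*$. Each following radius is $\max(r^{3/2},r_f)$, where
\[
r_f^2=\eps L^{-2s-4},\qquad L=\ln(1/\eps).
\]
After the stage of radius $r_f$ we reset, apply the final kick $\alpha$, wait $m$ iterations at the final $p$, and stop.

\section{Convergence and Limits of Performance}

\begin{theorem}\label{upper}
Assume (H1)--(H3). There are $\mu,\delta_0,\eps_0,C>0$ such that, for every $\eps\le\eps_0$, the protocol attains accuracy $\eps$ in
\[
N\le L\exp\bigl(C\sqrt{\ln L}\bigr)
\]
iterations, resets included, whenever
\[
\delta\le\delta_0\qquad\hbox{and}\qquad w\le\eps^{s/(s-1)}L^{-3s-8}.
\]
The constants can be chosen so that $(x_k,p_k)$ never leaves a prescribed neighborhood of $(\bar q,\bar p)$.
\end{theorem}

In particular, the system is never lost at a turning point or at a subcritical period doubling. The proof takes four lemmas. The first collects standard hyperbolic estimates in the form that we need.

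\begin{lemma}\label{geom}
Let $\gamma$ be a feed and $U$ a word.

(a) The labels $v$ whose orbits under (\ref{amp}) stay in $Q$ up to time $k$ form an interval, which $v\mapsto\xi_k$ maps diffeomorphically onto $[-1,1]$. Each step multiplies the $\xi$-distance between two such orbits by a factor in $[1/\theta,1.2]$. If several of them have $\xi_k$ in an interval of length $\Delta$, then ratios of differences of their $\xi_k$ equal those of their labels up to a factor $e^{\pm C\Delta}$.

(b) Exactly one point of $\gamma$ is trapped. Every trapped orbit has $|\xi_k|\le1/4$. Two trapped orbits of the same word, wherever they start, are within $2\theta^k$ at time $k$.

(c) Let a finite run in $Q$ start within $\eta$ of $\gamma(v)$ and have errors at most $\eta$ per step. Then an exact orbit in $Q$ with the same inputs, starting at some $\gamma(v')$ with $|v'-v|\le C\eta$, stays within $C\eta$ of the run.
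\end{lemma}

\begin{proof}
(a) Consider a graph $\zeta=\Gamma(\xi)$ in $Q$ over $[-1,1]$ with $|\Gamma'|\le1$. Along it, the new $\xi$ has a derivative of modulus in $[\Lambda-\kappa,\Lambda+\kappa]\subset[1/\theta,1.2]$, and a second derivative of modulus at most $\kappa(1+|\Gamma''|)$. Since $\Lambda(1-a)-\kappa>1$, the part of the image in $Q$ is again a graph over $[-1,1]$. Its slope is at most $\rho_0+\kappa$, and its second derivative is at most $(\rho_0+2\kappa)\sup|\Gamma''|+2\kappa$. Second derivatives therefore stay bounded under iteration, and the logarithm of the expansion factor is uniformly Lipschitz in $\xi$. An interval of length $\Delta$ at time $k$ has length at most $\theta^{k-i}\Delta$ at time $i$. Summing over $i$, we see that $\ln|d\xi_k/dv|$ varies by at most $C\Delta$ on it. The mean value theorem gives the statement on ratios.

(b) The intervals in (a) are closed and nested, and shrink to a point. On a trapped orbit, $\xi_{\max}=\sup|\xi_k|$ satisfies $\Lambda(\xi_{\max}-a)\le\xi_{\max}+\kappa$, so $\xi_{\max}\le(1+a)/5\le1/4$. Let $(\Delta\xi,\Delta\zeta)$ be the difference of two trapped orbits. If $|\Delta\xi|>|\Delta\zeta|$ at some time, this inequality persists and $|\Delta\xi|$ grows geometrically, which is impossible. So their distance always equals $|\Delta\zeta|$, and it contracts by $\rho_0+\kappa\le\theta$ at each step.

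(c) By (a), choose $v'$ so that the exact orbit and the run have the same final $\xi$. Let $\Delta_{\max}$ be their largest distance. Then
\[
\Lambda|\Delta\xi_k|\le(1+\kappa)\Delta_{\max}+\eta,\qquad
|\Delta\zeta_{k+1}|\le\theta\Delta_{\max}+\eta .
\]
Also $|\Delta\zeta_0|\le\Delta_{\max}/2+2\eta$, because a feed has slope at most $1/2$. Hence $\Delta_{\max}\le\theta\Delta_{\max}+2\eta$, which gives both estimates.
\end{proof}

We call the exact orbit in (c) the {\it shadow} of the run. We fix $c_1\le\kappa$ so that, at level $\ell$, both bounds in (c) are at most $e^{-\ell}/100$.

We can now justify the escape test. By (\ref{obs}), $|\xi|\le0.51$ before escape, so $|\xi|\le0.59$ one step later and the run never leaves $Q$. At an escape, the shadow has $0.45\le|\xi_J|\le0.6$. Its $\xi$-distance from the trapped orbit is then between $0.2$ and $1$, and the reported sign is that of $v'-Z$. If there is no escape, (a) gives $|v'-Z|\le3\theta^{C_0\ell-1}$, and we fix $C_0$ so that this is at most $e^{-\ell}/100$. So the test escapes and gives the right answer whenever $|v-Z|>e^{-\ell}/50$. Bisection therefore keeps $Z$ within $e^{-\ell}/50$ of the current interval, and reaches accuracy $e^{-t}$, for $1\le t\le\ell$, in $O(t)$ trials.

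Call a word {\it $\ell$-centered} if it has a trapped orbit with $|\xi_k|\le a/4+1/\ell$ for all $k$. The zero word is $\ell$-centered for every $\ell$, because the true saddle has $|\xi|\le\kappa/(\Lambda-1)\le a/5$. The integers in (\ref{k12}) are $O(b)$, so we can fix $K$ with
\begin{equation}\label{K}
Kb\ge2b+2k_1+k_2\qquad\hbox{for all } b\ge1 .
\end{equation}

\begin{lemma}\label{refine}
There is $b_0$ with the following property. Let $U$ be $\ell$-centered, and suppose that $b\ge b_0$, $Kb\le\min(t,\ell/2)$ and $t+b\le\ell$. Then the trials of a refinement stay in $Q$, and the three words in step 3 extend to $Kb$-centered words. If their nulls are measured within $e^{-Kb}$, the value returned is within $e^{-t-b}$ of $Z$.
\end{lemma}

\begin{proof}
We take $b_0$ as large as needed. Put $\omega=e^{-t}$ and $v_0'=Z$, and let $v_i'$ be the label of the shadow of the trial from $v_i$. Since $|v_i'-v_i|\le\omega/100$, these labels increase with $i$, and
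\begin{equation}\label{gaps}
v_1'-v_0'\le3.01\omega,\qquad v_2'-v_1'\ge1.98\omega,\qquad v_3'-v_0'\le7.01\omega .
\end{equation}
The test from $v_3$ escapes, since $v_3-Z\ge5\omega$. By Lemma~\ref{geom}(a), $0.2\le8\omega\,1.2^J$. So $J\ge t\ge2k_1+k_2$, and $j_0\ge k_1$. Let $\Delta$ be the $\xi$-distance at time $j$ between the orbits of $v_0'$ and $v_3'$. Going back $k_1$ steps from time $J$ gives
\begin{equation}\label{Delta}
0.2\cdot1.2^{-k_1}\le\Delta\le e^{-2b}.
\end{equation}

Consider the trial from $v_1$ or $v_2$. If it has stayed in $Q$ up to a time $k\le j$, its shadow so far starts between $v_0'$ and $v_3'$. The $\xi$ coordinate of this shadow is therefore within $\Delta$ of that of the trapped orbit, and the next state is also in $Q$. For $k\ge j_0$, Lemma~\ref{geom}(b) puts the trapped orbit within $2e^{-2b}$ of the orbit that makes $U$ centered. Thus for $j_0\le k\le j$ the shadow satisfies
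\begin{equation}\label{cent}
|\xi_k|\le\frac a4+\frac1\ell+3e^{-2b}\le\frac a4+\frac1{Kb}.
\end{equation}
In particular the actual state has $|\xi_j|\le a/2$. By (\ref{obs}) and induction, the feedback inputs are admissible and keep $|\xi|\le1.1a/10+2\kappa\le0.15a$ from time $j+1$ on. The shadow of the whole trial therefore obeys (\ref{cent}) at all times from $j_0$ on.

For the analysis only, continue this shadow forever with $u_k=\xi_k$, which keeps $|\xi|\le\kappa$. This extends $U^i$ to an infinite word with $Z(\gamma,U^i)=v_i'$, whose tail from $j_0$ is $Kb$-centered. The tail of $U^0$ is $Kb$-centered as well.

Let $\xi^i$ be the coordinate at time $j$ of the orbit from $\gamma(v_i')$, for $i=0,1,2$. The three words share their first $j$ letters. Lemma~\ref{geom}(a), (\ref{gaps}) and (\ref{Delta}) give
\[
|{\cal R}(v')|\le2,\qquad {\cal R}(\xi)={\cal R}(v')+O(e^{-2b}),\qquad |\xi^2-\xi^1|\ge\Delta/4 .
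\]
Let $\tilde\xi^i$ be the coordinate, after $k_2$ steps, of the trapped orbit from $\gamma_c(\tilde v_i)$. This orbit and the orbit from $\gamma(v_i')$, taken from time $j_0$ on, are trapped under the same word. By Lemma~\ref{geom}(b),
\[
|\tilde\xi^i-\xi^i|\le2\theta^{k_2}\le10e^{-2b}\Delta ,
\]
so ${\cal R}(\tilde\xi)={\cal R}(\xi)+O(e^{-2b})$. The three tails share their first $k_2$ letters, so Lemma~\ref{geom}(a) applies to $\gamma_c$ and gives
\[
{\cal R}(\tilde v)={\cal R}(\tilde\xi)+O(e^{-2b}),\qquad
|\tilde v_2-\tilde v_1|\ge c\,1.2^{-k_1-k_2}.
\]
By (\ref{K}), errors of size $e^{-Kb}$ in the $\tilde v_i$ change their ratio by $O(e^{-2b})$. Altogether $\hat{\cal R}={\cal R}(v')+O(e^{-2b})$.

Finally, $Z=v_1'+{\cal R}(v')(v_2'-v_1')$ and $|v_i'-v_i|\le e^{-\ell}/100$. The value returned thus differs from $Z$ by at most $C\omega e^{-2b}+e^{-\ell}/20\le e^{-t-b}$.
\end{proof}

\begin{lemma}\label{null}
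Let $U$ be $\ell$-centered. Suppose that $\gamma$ can be prepared for trials at level $\ell$ in $C\ell$ iterations, and $\gamma_c$ for trials at each level $\ell'\in[Kb_0,\ell]$ in $C\ell'$ iterations. Then the null measurement returns $Z(\gamma,U)$ within $e^{-\ell}$, reads at most $2C_0\ell$ letters of $U$, and takes at most
\[
T(\ell)=C_1\ell\exp\bigl(C_1\sqrt{\ln\ell}\bigr)
\]
iterations, for a suitable constant $C_1$.
\end{lemma}

\begin{proof}
The levels handled by bisection alone form a bounded set, and the claim holds for them. Otherwise all recursive calls have level $Kb\le\ell_1\le\ell/2$, so we may argue by induction. The schedule satisfies the conditions of Lemma~\ref{refine}. The recursive calls read no letter beyond position $j_0+2C_0Kb\le2C_0\ell$. They therefore need only letters that were actually recorded, and the accuracy follows from Lemma~\ref{refine}.

Put $\tau=\sqrt{\ln\ell}$. While $t<\ell_1$, each refinement multiplies $t$ by $1+1/K$, and afterwards each adds $\ell_1/K$. There are thus at most $C\ln\ell+Ke^\tau+1\le Ce^\tau$ refinements. Since $\sqrt{\ln\ell_1}=\sqrt{\tau^2-\tau}\le\tau-1/2$, the total time is at most
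\[
Ce^\tau\bigl(\ell+T(\ell_1)\bigr)\le C\ell e^\tau+Ce^{-C_1/2}\,T(\ell).
\]
Here $C$ does not depend on $C_1$, so the right side is at most $T(\ell)$ when $C_1$ is large.
\end{proof}

It remains to show that the test function has a well conditioned approximate zero at $z^*$.

\begin{lemma}\label{testlem}
Let $m$ be large.

(a) For $|z-z^*|\le c/m^2$ and $k\le m+1$,
\[
|X_k(z)-q^*|\le C\bigl(\rho^k+m|z-z^*|\bigr).
\]
Errors of size $w'\le c/m^2$ in the reset and in each step move $X_k(z)$ by at most $Cmw'$. The derivatives of $H_m$ and $H_{m+1}$ of order $i=1,\ldots,s$ are $O(m^{2i-1})$.

(b) $|G(z^*)|\le C\rho^m$ and $\|DG(z^*)^{-1}\|\le Cm^3$.
\end{lemma}

\begin{proof}
(a) Let $A=D_xF(q^*,p^*)$, and use a norm, uniformly equivalent to the Euclidean one, in which $\|A\|=1$. By (\ref{ss}), at points within $1/m$ of $(X_k(z^*),p^*)$ we have $\|D_xF\|\le1+C\rho^k+C/m$. Products of at most $m+1$ consecutive factors of this kind are bounded by $C$. By induction on $k$, the perturbed orbit stays within $Cm(|z-z^*|+w')\le1/(2m)$ of $X_k(z^*)$, and within $Cmw'$ of $X_k(z)$.

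A derivative of $X_k$ of order $i$ obeys the variational equation with a bounded initial value and a forcing term. For $i=1$ the forcing is bounded. For $i\ge2$ it is a sum of products of at least two lower derivatives of $(X_k,p)$, with orders adding up to $i$. By induction it is $O(m^{2i-2})$. Summing over the steps gives $O(m^{2i-1})$, and composition with $V_+$ preserves this bound.

(b) Put $\tau=\rho^{m/2}$ and take $z=z(\sigma)$ with $|\sigma-\sigma^*|\le\tau$. Let $A_\sigma$ be the Jacobian at $q(\sigma)$, and let $Y_k=\partial_\alpha X_k$. The equation for $Y_k$ is unforced, so $|Y_k|\le C$. By (\ref{ss}), $Y_{k+1}=A_\sigma Y_k+O(\rho^k)$. Since $\rho>\rho_0$, the noncritical component of $Y_k$ is $O(\rho^k)$, and so $Y_{m+1}=\lambda(\sigma)Y_m+O(\rho^m)$. Consequently
\begin{equation}\label{curve}
G(z(\sigma))=\bigl(0,\ (\lambda(\sigma)-\lambda_c)\,\partial_\alpha H_m(z(\sigma))\bigr)+O(\rho^m).
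\end{equation}
At $\sigma=\sigma^*$ this is the first claim.

Let $\psi^*,\varphi^*$ be the critical eigenvectors of $A$, normalized to be close to $\psi,\varphi$ with $\psi^*\varphi^*=1$. At $z^*$,
\[
|\psi^*Y_{k+1}-\lambda_c\psi^*Y_k|\le C\rho^k|X_0-q^*|\le C\rho^k(|\sigma_-|+\mu),
\]
with $C$ independent of $\sigma_\pm$. Moreover $\psi^*Y_0$ is close to $\psi\bar F_p\ne0$. If $\sigma_-$ was chosen small enough, it follows that $|\psi^*Y_m|\ge c$. Since $|DV_+\varphi^*|\ge c$, the number $\beta=\partial_\alpha H_m(z^*)$ satisfies $c\le|\beta|\le C$.

The vector ${\bf t}_2=(z(\sigma^*+\tau)-z^*)/\tau$ is bounded. By (a), $DG=O(m^3)$ and $D^2G=O(m^5)$. Taylor's formula and (\ref{curve}) give
\[
DG(z^*)\,{\bf t}_2=\bigl(0,\ \lambda'(\sigma^*)\beta\bigr)+O(m^5\tau).
\]

Next we find a coordinate direction ${\bf t}_1$ with $|DG_1(z^*){\bf t}_1|\ge c$. For a period doubling, $\partial_\alpha G_1=-2\beta+O(\rho^m)$. For a turning point, let $P_k=\partial_pX_k=O(m)$. Then
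\[
P_{k+1}=AP_k+F_p(q^*,p^*)+O(m\rho^k).
\]
The noncritical component of $P_k$ is within $O(m\rho^k)$ of a constant vector, while the critical one increases by $\psi^*F_p+O(m\rho^k)$ per step. Hence $\partial_pG_1=(\psi^*F_p)\,DV_+(q^*)\varphi^*+O(m\rho^m)$, which is bounded away from zero.

In both cases $|\det(DG\,{\bf t}_1,DG\,{\bf t}_2)|\ge c$ for large $m$. Since ${\bf t}_1$ and ${\bf t}_2$ are bounded, $|\det DG(z^*)|\ge c$, and Cramer's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Consider a stage of radius $r\in[r_f,r_0]$. All its measurements are made within $Ch$ of $z^*$. For small $r_0$, Lemma~\ref{testlem} applies there, and $X_m,X_{m+1}$ are close enough to $\bar q$ to produce feeds. These feeds take $O(\ell)$ iterations to prepare, because $m=O(\ell)$.

By Lemma~\ref{testlem}(a), the trials are at the required level provided that $w\le ch^s/m$. Since $s/(s-1)\le3/2$, at every stage
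\[
h^s/m\ge c\,\eps^{s/(s-1)}L^{-3s-7}.
\]
The hypothesis on $w$ is therefore sufficient for small $\eps$. By Lemma~\ref{null}, each value of $H_m$ and $H_{m+1}$ is obtained within $Ch^s$.

Differentiation on $s$ points has a truncation error $O(m^{2s-1}h^{s-1})$ and multiplies the data error by $C/h$. As $h^{s-1}=r^2$ and $\rho^m\le r^2$, we obtain
\[
\hat G(z)=DG(z^*)(z-z^*)+O(m^{2s-1}r^2),\qquad
\hat{\bf J}=DG(z^*)+O(m^{2s-1}r).
\]
Thus $\|\hat{\bf J}^{-1}\|\le Cm^3$, and the updated estimate has error at most
\[
Cm^{2s+2}r^2\le r^{3/2}
\]
when $r_0$ is small. We now take $\mu$ so small that the nominal value of $z^*$ is within $r_0$ of the true one. By induction, every stage starts within its radius.

After the last stage, Lemma~\ref{testlem}(a) gives
\[
|x_N-q^*|+|p_N-p^*|\le Cm^{2s+3}r_f^2\le C\eps/L\le\eps .
\]
There are $O(\ln L)$ stages, each with $6s$ null measurements at a level $O(L)$. Lemma~\ref{null} gives the bound on $N$. All motion takes place close to $Q$ or to the transfer orbits between $\bar q_-$, $\bar q$ and $\bar q_+$. By (\ref{ss}) these shrink to $\bar q$ as $\sigma_\pm$ and $R$ tend to zero, and the parameter values used tend to $\bar p$. This proves the last statement.
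\end{proof}

We turn to what no protocol can do. For comparison we also consider {\it one-step methods}. Such a method may choose any points $(x,p)$ adaptively, receives $F(x,p)$ plus an error for each, and returns an estimate of $(q^*,p^*)$. In the next theorem the constants may depend on $\mu$, and $\delta$, $w$ and $\eps$ are small.

\begin{theorem}\label{lower}
(a) Let a protocol attain accuracy $\eps$. Run it on $\bar F$ from $\bar q$ without errors, let $N$ be its duration, and put
\[
D=\sum_{k<N}\min\bigl(1,\ |x_k-\bar q|+|p_k-\bar p|\bigr).
\]
Then $\eps\ge c\,\delta\,(N+1)^{-2}e^{-CD}$. In particular $N\ge c\ln(\delta/\eps)-C$. This holds even if $w=0$ and all state variables are measured.

(b) A protocol can attain accuracy $\eps$ only if $\eps\ge c\,w^{1-1/s}$, even if all state variables are measured exactly.

(c) A one-step method with arbitrary errors bounded by $\delta$ has worst-case error at least $c\,\delta^{1-1/s}$ on $\cal S$, however many evaluations it makes. Suppose instead that the errors are independent, with a fixed density of finite Fisher information. Then accuracy $\eps$ with probability $3/4$ for every $F\in\cal S$ requires a budget of $N\ge c\,\eps^{-2s/(s-1)}$ evaluations.
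\end{theorem}

\begin{proof}
Each part compares two systems, as is standard in nonparametric estimation \cite{tsybakov}.

(a) For small $\tau>0$ the map $\bar F(x,p-\tau)$ is in $\cal S$ and has critical parameter $\bar p+\tau$. Drive it from $\bar q$ with the inputs of the nominal run. Let $\Delta_k$ be the distance between the two states, in a norm with $\|\bar A\|=1$, and let $D_k$ be the $k$th term of $D$. Then
\[
\Delta_{k+1}\le(1+CD_k+C\Delta_k)\Delta_k+C\tau .
\]
As long as the earlier distances are at most $1/(N+1)$, this gives $\Delta_k\le C\tau Ne^{CD}$. Take $\tau=c\,\delta(N+1)^{-2}e^{-CD}$ with $c$ small. By induction the condition holds up to time $N$, and the readings of the two systems differ by at most $\delta$. The nominal record is then a possible record of the shifted system. The protocol ends with the same $p_N$ in both cases, so $2\eps\ge\tau$. The bound on $N$ follows from $D\le N$.

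(b) Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Put
\[
F_h(x,p)=\bar F(x,p)+c_2h^{s-1}\,\chi\Bigl(\frac{x-\bar q}h\Bigr)\,\bigl[\psi(x-\bar q)\bigr]\,\varphi .
\]
For a small fixed $c_2$ and all $h\le1$, we have $F_h\in\cal S$ and $|F_h-\bar F|\le h^s$. The point $(\bar q,\bar p)$ is the point $\sigma=0$ of the branch of $F_h$, and its multiplier is $\lambda_c+c_2h^{s-1}$. Since $|\lambda'|\le C$, we get $|\sigma^*|\ge ch^{s-1}$. The critical states of $F_h$ and $\bar F$ are therefore at least $ch^{s-1}$ apart. For a period doubling the same is true of the critical parameters, because $p'(\sigma)\ne0$. With $h=w^{1/s}$, the disturbance $d_k=(\bar F-F_h)(x_k,p_k)$ is admissible and makes $F_h$ follow the undisturbed trajectory of $\bar F$. Hence $2\eps\ge ch^{s-1}$.

(c) With $h=\delta^{1/s}$, the same two maps can give identical answers to all queries. This proves the first claim. For the second, take $h=C\eps^{1/(s-1)}$, so that the two critical points are more than $2\eps$ apart. The Hellinger affinity between the error density and its translate by at most $h^s$ is at least $1-Ch^{2s}$. Integrating out the answers from last to first, we find that the laws of the two records have affinity at least $(1-Ch^{2s})^N$. Success with probability $3/4$ for both maps forces a total variation distance of at least $1/2$, and hence an affinity of at most $\sqrt3/2$. So $Nh^{2s}\ge c$.
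\end{proof}

The second claim of (c) covers Gaussian errors. It also covers suitable densities supported in $[-\delta_0,\delta_0]$, for which Theorem~\ref{upper} applies as well. For such a sensor, and undisturbed dynamics, the cost falls from a power of $1/\eps$ to almost the first power of $\ln(1/\eps)$.

\section{Conclusions}

We have given a protocol that provably drives an unknown smooth system to a period doubling or turning point, using one imprecise measurement and one actuator. Once the sensor meets a fixed tolerance, its resolution no longer limits the accuracy. The least possible worst-case duration is $(\ln1/\eps)^{1+o(1)}$, and the best possible worst-case accuracy is $w^{1-1/s}$ up to logarithmic factors. A single protocol achieves both.

Theorem~\ref{lower}(a) also explains why the protocol keeps leaving the point that it is looking for. It is natural to reduce the distance from criticality by a fixed fraction at each iteration, as one of the policies in \cite{rico} aims to do. A run that behaves in this way has bounded $D$, and then needs at least of the order of $(\delta/\eps)^{1/2}$ iterations. Fast detection requires time away from criticality, where small differences can be amplified.

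The results have several limitations. They are local, and need a nominal model of fixed accuracy; a fit of the kind used in \cite{rico} is a natural candidate. The constants have not been optimized, and we have neither tested the protocol nor verified (H1)--(H3) for the R\"ossler circuit. A practical gain should be expected only when the dynamics, including the actuator, are much more reproducible than the sensor is precise. The system is placed at criticality, but we do not claim that it can be held there indefinitely with the same accuracy. The bound in Theorem~\ref{lower}(b) concerns worst-case disturbances, and averaging may do better when they are random.

Two questions remain open. One is whether the factor $\exp(C\sqrt{\ln L})$ can be removed. The other is the extension to torus bifurcations, where the null detector would have two unstable directions.

\begin{thebibliography}{99}
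\bibitem{anderson} J.S. Anderson, S.Y. Shvartsman, G. Fl\"atgen, I.G. Kevrekidis, R. Rico-Mart\'{\i}nez and K. Krischer, Adaptive method for the experimental detection of instabilities, Phys. Rev. Lett. 82 (1999) 532.
\bibitem{rico} R. Rico-Mart\'{\i}nez, K. Krischer, G. Fl\"atgen, J.S. Anderson and I.G. Kevrekidis, Adaptive detection of instabilities: an experimental feasibility study, Physica D 176 (2003) 1; arXiv:nlin/0202057.
\bibitem{sieber} J. Sieber and B. Krauskopf, Control based bifurcation analysis for experiments, Nonlinear Dyn. 51 (2008) 365.
\bibitem{barton} D.A.W. Barton, Control-based continuation: bifurcation and stability analysis for physical experiments, Mech. Syst. Signal Process. 84 (2017) 54; arXiv:1506.04052.
\bibitem{renson} L. Renson, J. Sieber, D.A.W. Barton, A.D. Shaw and S.A. Neild, Numerical continuation in nonlinear experiments using local Gaussian process regression, Nonlinear Dyn. 98 (2019) 2811; arXiv:1901.06970.
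\bibitem{psarellis} Y.M. Psarellis, T.P. Sapsis and I.G. Kevrekidis, Active search for bifurcations, Chaos 35 (2025) 053159; arXiv:2406.11141.
\bibitem{moreau} L. Moreau, E. Sontag and M. Arcak, Feedback tuning of bifurcations, Systems Control Lett. 50 (2003) 229.
\bibitem{delchamps} D.F. Delchamps, Extracting state information from a quantized output record, Systems Control Lett. 13 (1989) 365.
\bibitem{ddgv} I. Daubechies, R.A. DeVore, C.S. G\"unt\"urk and V.A. Vaishampayan, A/D conversion with imperfect quantizers, IEEE Trans. Inform. Theory 52 (2006) 874.
\bibitem{dy} I. Daubechies and \"O. Y{\i}lmaz, Robust and practical analog-to-digital conversion with exponential precision, IEEE Trans. Inform. Theory 52 (2006) 3533.
\bibitem{ward} R. Ward, On robustness properties of beta encoders and golden ratio encoders, IEEE Trans. Inform. Theory 54 (2008) 4324; arXiv:0806.1083.
\bibitem{ogy} E. Ott, C. Grebogi and J.A. Yorke, Controlling chaos, Phys. Rev. Lett. 64 (1990) 1196.
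\bibitem{nusse} H.E. Nusse and J.A. Yorke, A procedure for finding numerical trajectories on chaotic saddles, Physica D 36 (1989) 137.
\bibitem{marschler} C. Marschler, J. Sieber, R. Berkemer, A. Kawamoto and J. Starke, Implicit methods for equation-free analysis: convergence results and analysis of emergent waves in microscopic traffic models, SIAM J. Appl. Dyn. Syst. 13 (2014) 1202.
\bibitem{hps} M.W. Hirsch, C.C. Pugh and M. Shub, {\it Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer (1977).
\bibitem{shub} M. Shub, {\it Global Stability of Dynamical Systems}, Springer (1987).
\bibitem{palis} J. Palis and W. de Melo, {\it Geometric Theory of Dynamical Systems}, Springer (1982), Chapter 2.
\bibitem{knuth} D.E. Knuth, {\it The Art of Computer Programming}, Vol. 2, 3rd ed., Addison-Wesley (1997), Section 4.3.3.
\bibitem{tsybakov} A.B. Tsybakov, {\it Introduction to Nonparametric Estimation}, Springer (2009), Chapter 2.
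\end{thebibliography}

\end{document}
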